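\documentclass[a4paper,10pt]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{When thermal radiation removes the Big Rip in a viscous dark universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flat Friedmann-Robertson-Walker (FRW) universe containing a viscous dark fluid, dark matter coupled to it, and horizon radiation of density $\lambda H^4$ is studied with the back-reaction of the radiation kept exactly. The transition from type I to type III reported earlier cannot occur. For any regular equation of state and coupling, with a viscous stress that does not decrease with $H$, almost every solution on the Einstein branch is either free of finite-time singularities or ends in one of type II. We give a necessary and sufficient condition for eternal expansion and apply it to three viscous models. For the coupling $Q=3cH\rho_\mathrm{eff}$ we prove that, in an explicit open range of parameters, an arbitrarily small $\lambda$ turns the Big Rip into a nonsingular Pseudo Rip. Viscosity can also carry an open set of solutions from one branch of the Friedmann equation to the other, through a type IV singularity.
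\end{abstract}

\maketitle

\section{Introduction}

If the dark energy that accelerates the universe is of phantom type, the expansion may end at a finite time in a Big Rip \cite{Caldwell}. This is the strongest of the four types of future singularity classified in Ref.~\cite{NOT}. The cosmological horizon has a temperature proportional to the Hubble parameter $H$ \cite{GH}, so its radiation becomes important before the rip.

Nojiri and Odintsov \cite{NO} represented this radiation by a density $\lambda H^4$. They found for ideal fluids that singularities of types I and III, and the Little Rip, are replaced by a type II singularity. A general barotropic fluid was treated in Ref.~\cite{AOO}. There the universe escapes only through a zero of $\rho+p$ that is already present without radiation, or with the help of an added $R^2$-like fluid. The same Friedmann equation arises from the Weyl anomaly \cite{Awad}. For a review see Ref.~\cite{review}.

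Brevik, Timoshkin and Paul \cite{BTP} added bulk viscosity and a coupling to dark matter, using three models from Ref.~\cite{EOT}. They concluded that the Big Rip may become a type III singularity or disappear, because viscosity compensates the radiation. The approach was extended to curved space in Ref.~\cite{BT}, and recently to entropic cosmology with a logarithmic equation of state in Ref.~\cite{EYT}. These works insert a solution found without radiation into the reality condition of the modified Friedmann equation. They do not solve the modified dynamics. It is also known that a sufficiently strong coupling prevents the Big Rip by itself \cite{Curbelo}, and that the de Sitter solutions produced by a coupling may be unstable \cite{NOrep}.

Our aim is to determine the fate of the viscous two-fluid universe from the full equations, without the assumption of a constant density ratio made in Refs.~\cite{BTP,EOT}. In Sec.~\ref{sec2} we find which singularities occur for general fluids, and when they can be avoided. In Sec.~\ref{sec3} we turn to explicit models. In particular, we exhibit universes that end in a Big Rip for $\lambda=0$ and have no future singularity for $\lambda>0$, with the same fluids, coupling and initial densities.

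\section{Thermal radiation and the possible endings of the late universe}\label{sec2}

We take a spatially flat FRW metric with scale factor $a(t)$ and $H=\dot a/a>0$. With $\kappa^2=8\pi G$, put $\rho_\mathrm{eff}=3H^2/\kappa^2$ and $p_\mathrm{eff}=-(2\dot H+3H^2)/\kappa^2$. A singularity at a finite time $t_s$ is of
\begin{itemize}
\item type I (Big Rip) if $a$, $\rho_\mathrm{eff}$ and $p_\mathrm{eff}$ diverge;
\item type II if $a$ and $\rho_\mathrm{eff}$ stay finite and $p_\mathrm{eff}$ diverges;
\item type III if $a$ stays finite and $\rho_\mathrm{eff}$, $p_\mathrm{eff}$ diverge;
\item type IV if all three stay finite and a higher derivative of $H$ is unbounded.
\end{itemize}
If $H$ grows for all time, one has a Little Rip when $H\to\infty$ and a Pseudo Rip when the limit is finite \cite{Frampton}.

The dark fluid has density $\rho$ and pressure $p$, and the dark matter is dust of density $\rho_m$. The equations are
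\begin{eqnarray}
&&\rho+\rho_m=F(H)\equiv\frac{3}{\kappa^2}H^2-\lambda H^4,\qquad\lambda>0,\label{fr}\\
&&\dot\rho+3H(\rho+p)=-Q,\qquad\dot\rho_m+3H\rho_m=Q.\label{cons}
\end{eqnarray}
As in Ref.~\cite{NO}, the radiation is separately conserved. We allow $p$ and $Q$ to be arbitrary $C^1$ functions of $(\rho,\rho_m,H,t)$ on some open set, and write $p_\rho$, $p_H$ for partial derivatives in these variables. The main example is \cite{Capo,BTP}
\begin{equation}
p=\omega_1(t)\big(A_0\rho^{\alpha-1}-1\big)\rho-3H\xi,\qquad\xi=\xi_1(t)(3H)^n,\label{eos}
\end{equation}
with $\alpha\ge1$, $n\ge0$ and $\xi_1\ge0$. It satisfies $p_H\le0$.

The function $F$ has its maximum $\rho_c$ at $H=H_c$, where
\begin{equation}
H_c^2=\frac{3}{2\lambda\kappa^2},\qquad\rho_c=\frac{3H_c^2}{2\kappa^2}.
\end{equation}
We call $H<H_c$ the Einstein branch, since it reduces to general relativity as $\lambda\to0$, and $H>H_c$ the upper branch. If $\rho+\rho_m\ge0$, then $H^2\le2H_c^2$ on both. This bound is implicit in Ref.~\cite{NO}, and it involves neither $p$ nor $Q$. Types I and III and the Little Rip are therefore impossible for any viscosity. In particular, the type III endings of Refs.~\cite{BTP,EYT} do not solve the modified Friedmann equation. (In the case worked out in Ref.~\cite{EYT}, the entropic term only rescales $\kappa^2$.)

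Differentiating Eq.~(\ref{fr}) and using $F'=6HD/\kappa^2$, we get
\begin{equation}
D\dot H=-\frac{\kappa^2}{2}W,\qquad D=1-\frac{H^2}{H_c^2},\qquad W=\rho+\rho_m+p.\label{ray}
\end{equation}
With $u=H-H^3/(3H_c^2)$ and $y=\rho_m$, the system becomes
\begin{equation}
\dot u=-\frac{\kappa^2}{2}W,\qquad\dot y=\mathcal G\equiv Q-3H\rho_m,\label{uy}
\end{equation}
where $\rho=F(H)-\rho_m$. On each branch $H$ is a continuous function of $u$, up to and including the maximum $u_c=2H_c/3$, and
\begin{equation}
u_c-u=\frac{(H_c-H)^2(2H_c+H)}{3H_c^2}.\label{uc}
\end{equation}

\subsection{Singularities at finite time}

We consider solutions that, over bounded times, stay in a compact part of the domain of $p$ and $Q$. This sets aside divergences built into the equation of state or the coupling. For Eq.~(\ref{eos}) and the couplings used below, the condition holds as long as the densities are non-negative. For the logarithmic fluid of Ref.~\cite{EYT} one needs in addition that $\rho$ stays away from zero.

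Let such a solution lie on the Einstein branch for $t_0\le t<t_s<\infty$. Since $\dot u$ and $\dot y$ are bounded, $a$, $H$, $\rho$, $\rho_m$ and $W$ have finite limits, which we mark by the index $s$. If $H_s<H_c$, the equations are regular and the solution continues. If $H_s=H_c$, then $W_s\le0$, because $u$ approaches $u_c$ from below. For $W_s<0$, Eqs.~(\ref{ray})--(\ref{uc}) give
\begin{equation}
H_c-H\sim\left[\frac{\kappa^2H_c|W_s|}{2}(t_s-t)\right]^{1/2},\qquad
\dot H\sim\left[\frac{\kappa^2H_c|W_s|}{8(t_s-t)}\right]^{1/2}.\label{law}
\end{equation}
This is a type II singularity. For a single ideal fluid it reduces to the law found in Ref.~\cite{NO}.

The remaining case is $H_s=H_c$, $W_s=0$, where the fluids might compensate the radiation. We show that it has measure zero when $p_H\le0$. The method is a flux estimate of the kind used for volume-preserving flows \cite{flux}. Our flow does not preserve volume, but the divergence of the vector field (\ref{uy}) is
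\begin{equation}
\mathcal D=-3H(1+p_\rho)-\frac{\kappa^2p_H}{2D}+\frac{\partial\mathcal G}{\partial y}.\label{div}
\end{equation}
The only unbounded term is the second, and it is non-negative. Hence $\mathcal D\ge-C$ on the Einstein-branch part of any compact set $K$ of values $(t,H,y)$.

Fix $K$, a number $\eta>0$ and a level $\ell<u_c$. Let $S$ be the set of pairs $(t,y)$, $t\ge t_0$, such that the solution through $(u,y)=(\ell,y)$ at time $t$ has $|\dot u|\le\eta$ there and lies in $K\cap\{H\ge0,\,H<H_c,\,u\le\ell\}$ during $[t_0,t]$. Let $\Psi(t,y)$ be the state of that solution at $t_0$. If $\Phi$ is the flow from $t$ back to $t_0$, then $\partial_t\Psi=-d\Phi\,(\dot u,\dot y)$ and $\partial_y\Psi=d\Phi\,(0,1)$. Liouville's formula gives
\begin{equation}
|\det d\Psi|=|\dot u|\exp\left(-\int_{t_0}^t\mathcal D\,dt'\right)\le\eta\,e^{C(t-t_0)}.
\end{equation}
Since $t$ and $y$ are bounded on $K$, the set $A_\ell=\Psi(S)$ has measure at most $C_K\eta$, with $C_K$ independent of $\ell$ and $\eta$.

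Now take $\ell_j\uparrow u_c$. Suppose a solution stays in $K$ and reaches $H_c$ with $W_s=0$. Its first passage times through the levels $\ell_j$ tend to $t_s$, and $\dot u\to0$. Its initial state therefore lies in $A_{\ell_j}$ for all large $j$. By Fatou's lemma, these initial states lie in a set of measure at most $C_K\eta$. We let $\eta\to0$ and exhaust the domain by countably many sets $K$. This proves the following.

\medskip\noindent\textbf{Result 1.} \emph{Let $p_H\le0$. Outside a set of initial data of Lebesgue measure zero, every finite-time singularity of an expanding solution on the Einstein branch is of type II and obeys Eq.~(\ref{law}).}\medskip

The proof is unchanged if $y$ is a vector, with $\partial\mathcal G/\partial y$ read as a divergence. It thus covers further fluids, a viscous pressure obeying a relaxation equation, and spatial curvature counted as a component of density $-3k/(\kappa^2a^2)$. We show in Sec.~\ref{gate} that neither the condition $p_H\le0$ nor the choice of branch can be dropped.

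\subsection{Condition for eternal expansion}

Let $p$ now be independent of $t$ and $C^1$ for $\rho,\rho_m,H\ge0$. We take $Q=3HM(H)$, where $M\ge0$ is $C^1$ and $M'>0$ on $(0,H_c)$. We assume that the set $I=\{0<H\le H_c:\,F\ge M\}$ is an interval or empty. Three examples, with $\delta>0$ and $0<c<1$, are
\begin{equation}
Q=\delta H^2,\qquad Q=3cH\rho_\mathrm{eff},\qquad Q=3cH(\rho+\rho_m).\label{coupl}
\end{equation}
The first is the coupling of Refs.~\cite{BTP,EOT}. The other two coincide when $\lambda=0$.

We call a solution \emph{eternal} if it stays on the Einstein branch with $\rho,\rho_m\ge0$ for all $t\ge t_0$, and $H$ does not tend to zero. For $Q=\delta H^2$ the last condition is automatic. Indeed, $H\to0$ would force $\rho_m\to0$, whereas $\dot\rho_m\ge H^2(\delta-9H/\kappa^2)>0$ for small $H$. With this coupling, a solution that is not eternal either reaches $H_c$ or is driven to $\rho<0$, where we regard the model as no longer valid.

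Put $z=\rho_m-M(H)$, so that $\dot\rho_m=-3Hz$. Let $g(H)$ be the value of $W$ at $z=0$:
\begin{equation}
g(H)=F+p(F-M,M,H),\qquad H\in I.\label{g}
\end{equation}
The de Sitter solutions are the zeros $H_*$ of $g$. For $H_*<H_c$, the linearization $J$ in the variables $(H,\rho_m)$ has
\begin{equation}
\det J=\frac{3\kappa^2H_*}{2D}\,g'(H_*),\qquad
\mathrm{tr}\,J=-3H_*(2+p_\rho)-\frac{\kappa^2p_H}{2D}.\label{lin}
\end{equation}

Suppose that $g'<0$ at every zero of $g$ in $I$. There is then at most one zero $H_*$, with $g>0$ below it and $g<0$ above it. Consider an eternal solution other than de Sitter. Whenever $z=0$ we have $H\in I$ and
\begin{equation}
\dot z=\frac{\kappa^2M'}{2D}\,g(H)\ne0,
\end{equation}
since $z=g=0$ would make the solution de Sitter by uniqueness. At two consecutive zeros $t_1<t_2$ of $z$, the signs of $g$ must therefore be opposite. This is impossible if $g$ has no zero. Otherwise, if $z>0$ between them, then $H(t_1)<H_*<H(t_2)$ and hence $\rho_m(t_1)<\rho_m(t_2)$. This contradicts $\dot\rho_m=-3Hz<0$. The case $z<0$ is excluded in the same way.

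So $z$ vanishes at most once, and $\rho_m$ is eventually monotone, with a limit $m$. Because $\dot u$ and $\dot\rho_m$ are bounded, $H$ and $\rho_m$ are uniformly continuous in $t$, and so is $\dot\rho_m$. A uniformly continuous derivative of a convergent function tends to zero (Barbalat's lemma). Thus $H[M(H)-m]\to0$. This function of $H$ has at most two zeros on $[0,H_c]$, so $H$ converges. Its limit is nonzero, lies in $I$ and satisfies $M=m$. As $u$ is bounded, $\dot u$ cannot have a nonzero limit, so the limit of $H$ is a zero of $g$.

If this zero is below $H_c$, it is a saddle by Eq.~(\ref{lin}), and the solution lies on its stable curve. If it equals $H_c$ and $p_H<0$ there, then $\mathcal D\ge1$ in a bounded neighbourhood $B$ of the limit point. The set $A$ of states that remain in $B$ forever then obeys $e^t|A|\le|B|$ for all $t>0$, so $|A|=0$. In both cases the eternal solutions have measure zero. We have shown the following.

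\medskip\noindent\textbf{Result 2.} \emph{(a) If $H_c$ is not a zero of $g$, eternal solutions exist if and only if $g$ has a zero in $I$. (b) If $p_H<0$, and $g'<0$ at every zero in $I$, they form a set of measure zero. (c) A zero $H_*<H_c$ with positive densities, $g'(H_*)>0$ and $\mathrm{tr}\,J<0$ attracts an open set of eternal solutions.}\medskip

Part (c) is linear stability. Viscosity gives a positive term in $\mathrm{tr}\,J$, so it works against the attractor.

\section{Fate of the viscous dark fluid coupled with dark matter}\label{sec3}

We begin with a constant parameter $\omega_0=-1-\epsilon$, so that $p=\omega_0\rho-\Pi$ with $\Pi=3H\xi(H)$. Then
\begin{equation}
g=(1+\epsilon)M-\epsilon F-\Pi,\qquad W=g+(1+\epsilon)z,\qquad(1+\epsilon)\rho=F-\Pi-W,\label{glin}
\end{equation}
where $g$ is now defined for all $H$. It follows that
\begin{equation}
\dot W=-(\epsilon F'+\Pi')\dot H-3H(W-g).\label{Wdot}
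\end{equation}

Let $\epsilon>0$ and $\Pi'\ge0$, and allow also $M=0$. Suppose that a solution on the Einstein branch has
\begin{equation}
\dot H(t_0)>0,\qquad g<0\ \text{ on }\ [H(t_0),H_c].\label{doom}
\end{equation}
Let $-W_0<0$ be the larger of $W(t_0)$ and the maximum of $g$ on this interval. While $W<0$, $H$ increases and $\dot W\le-3H(W+W_0)$, so $W\le-W_0$ persists. The density $\rho$ cannot turn negative: at $\rho=0$, Eq.~(\ref{glin}) gives $F<\Pi$ and then $M<\Pi$, so $\dot\rho=3H(\Pi-M)>0$. Since $\dot u\ge\kappa^2W_0/2$, \emph{every solution satisfying Eq.~(\ref{doom}) ends in a type II singularity}, with $t_s-t_0\le4H_c/(3\kappa^2W_0)$.

\subsection{Constant viscosity}

Let $\xi=\xi_0>0$ and $\epsilon>0$. Without dark matter, as in the first model of Ref.~\cite{BTP}, we have $W=g<0$ and Eq.~(\ref{doom}) always holds. The singularity is then of type II for every $\lambda$ and $\xi_0$.

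With $Q=\delta H^2$ we find
\begin{equation}
g=\frac{3\epsilon H}{\kappa^2}\left(H_1-H+\frac{H^3}{2H_c^2}\right),\qquad
H_1=\frac{\kappa^2}{9\epsilon}\big[(1+\epsilon)\delta-9\xi_0\big].\label{gA}
\end{equation}
At a zero, $\rho_*=bH_*/\epsilon$ with $b=(\delta-9\xi_0)/3$. The zeros in $(0,H_c]$ thus belong to $I$ exactly when $\delta\ge9\xi_0$, and in that case $H_1>0$.

The function $H-H^3/(2H_c^2)$ rises to $(2/3)^{3/2}H_c$ at $H^2=2H_c^2/3$, and then falls to $H_c/2$ at $H_c$. Define
\begin{equation}
\chi=\lambda\kappa^2H_1^2=\frac{3H_1^2}{2H_c^2}.
\end{equation}
For $\chi<3/8$ there is a single zero, with $g'<0$. For $\chi>4/9$ there is none. For
\begin{equation}
\frac38<\chi<\frac49\label{winA}
\end{equation}
there is a second zero $H_*$, with $g'>0$ and $2/3<H_*^2/H_c^2<1$. By Eq.~(\ref{lin}) it is an attractor if
\begin{equation}
\kappa^2\xi_0<2(1-\epsilon)H_*D(H_*).\label{stabA}
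\end{equation}
For $\epsilon<1$ and any fixed $\chi$ in the window, this holds when $\xi_0$ is small.

Let us compare with the evolution of the same initial densities at $\lambda=0$, for $b>0$. With $N=3\ln a$,
\begin{equation}
\frac{d\rho}{dN}=\epsilon\rho-bH,\qquad\frac{d\rho_m}{dN}=\frac{\delta H}{3}-\rho_m.
\end{equation}
Put $r=\epsilon\delta/(3b)$ and $\rho_1=bH_1/\epsilon$, so that $(1+r)\rho_1=3H_1^2/\kappa^2$. In the wedge $\rho>\rho_1$, $0\le\rho_m\le r\rho$, we have $H\le H_1\sqrt{\rho/\rho_1}$, and hence
\begin{equation}
0<\epsilon\big(\rho-\sqrt{\rho\rho_1}\big)\le\frac{d\rho}{dN}\le\epsilon\rho.
\end{equation}
On the lower edge $\rho_m$ increases. On the upper edge $d\rho_m/dN=-(\delta/3b)\,d\rho/dN<0$. The wedge is therefore invariant, and $\rho$ grows exponentially with $N$. Then $\int dN/H$ converges, which is a Big Rip. The thermal attractor has $\rho_m=r\rho_*$ and $\rho_*>\rho_1$, so it lies on the upper edge. Its basin meets the interior of the wedge in a nonempty open set.

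\medskip\noindent\textbf{Result 3.} \emph{For constant viscosity and $Q=\delta H^2$, eternal solutions exist if and only if $\delta\ge9\xi_0$ and $\chi\le4/9$. They have measure zero if $\chi<3/8$. If $\delta>9\xi_0$ and Eqs.~(\ref{winA}) and (\ref{stabA}) hold, an open set of initial densities that leads to a Big Rip without radiation leads to de Sitter space with it.}

\subsection{Viscosity linear in the Hubble parameter}

Let $\xi=3\tau H$, and put $v=3\tau\kappa^2>0$, so that $\Pi=v\rho_\mathrm{eff}$. We take $\omega_0<0$. At $\lambda=0$ we then have $W\ge-(\epsilon+v)(\rho+\rho_m)$, so a rip requires $\epsilon+v>0$, which we assume.

For $Q=\delta H^2$,
\begin{equation}
\frac gH=\frac{(1+\epsilon)\delta}{3}-\frac{3(\epsilon+v)}{\kappa^2}H+\epsilon\lambda H^3.
\end{equation}
If $2v>\epsilon$, the derivative of this function is negative on $(0,H_c]$. By Result 2(b), almost no solution is then eternal, whatever $\lambda$ and $\delta$ are. If $2v<\epsilon$, put $\sigma=1+v/\epsilon$ and define $\chi$ as before with $\xi_0=0$. The function $g/H$ has its minimum at $H^2=2\sigma H_c^2/3$, and a zero below $H_c$ with $g'>0$ exists exactly when
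\begin{equation}
\frac38(2\sigma-1)^2<\chi<\frac49\sigma^3.
\end{equation}
It is an attractor if $v<(1-\epsilon)D(H_*)$, which also ensures $\rho_*>0$ by Eq.~(\ref{glin}). Outside the closure of this window, almost no solution is eternal. The window closes at $2v=\epsilon$.

These windows tie $\delta$ to $\lambda$. No such tuning is needed for the coupling $Q=3cH\rho_\mathrm{eff}$, for which we can also follow the solutions globally. Let $\epsilon>0$ and $x=H^2/H_c^2$. Equation~(\ref{glin}) gives
\begin{equation}
g=\epsilon\rho_c\,x(x-x_*),\qquad x_*=\frac2\epsilon\big[\epsilon+v-(1+\epsilon)c\big],\label{xs}
\end{equation}
and $x_*$ does not depend on $\lambda$. We assume $x_*>0$.

First let $\lambda=0$. The matter fraction $q=\rho_m/(\rho+\rho_m)$ obeys
\begin{equation}
\frac{d\ln H^2}{dN}=\epsilon+v-(1+\epsilon)q,\qquad
\frac{dq}{dN}=c-(1+\epsilon+v)q+(1+\epsilon)q^2.\label{ric}
\end{equation}
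The quadratic equals $c$ at $q=0$ and $-c\epsilon x_*/2$ at $q=c$, so its roots satisfy $0<q_-<c<q_+$. If initially $0\le q<\min(q_+,1)$, then $q$ tends monotonically to $q_-$, and $d\ln H^2/dN\to c/q_--1>0$. The coupling is too weak to stop the growth of $H$, and the universe ends in a Big Rip.

Now let $\lambda>0$, and put $\varrho=F/(2\rho_c)=x-x^2/2$ and $w=-W/(2\rho_c)$. Equations~(\ref{cons}) and (\ref{Wdot}) become
\begin{equation}
\frac{d\varrho}{dN}=w,\qquad\frac{dw}{dN}=-f(x)\,w+\frac\epsilon2x(x_*-x),\qquad f(x)=1-\epsilon-\frac{v}{1-x}.
\end{equation}
Assume that
\begin{equation}
0<x_*<1,\qquad f_*\equiv f(x_*)>\sqrt{\frac{2\epsilon x_*}{1-x_*}}.\label{node}
\end{equation}
We use a trapping triangle of the kind familiar from travelling fronts \cite{KPP}:
\begin{equation}
0<\varrho<\varrho_*,\qquad0\le w\le\tfrac12f_*(\varrho_*-\varrho),\qquad\varrho_*=x_*-x_*^2/2.\label{tri}
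\end{equation}
On the side $w=0$ we have $dw/dN>0$. For $x<x_*$ we have $f\ge f_*$ and $\varrho_*-\varrho\ge(x_*-x)(1-x_*)$. On the slanted side, therefore,
\begin{equation}
\frac{d}{dN}\Big[w-\tfrac12f_*(\varrho_*-\varrho)\Big]\le(\varrho_*-\varrho)\left[-\frac{f_*^2}{4}+\frac{\epsilon x_*}{2(1-x_*)}\right]<0.
\end{equation}
No solution leaves the triangle. Inside it $\varrho$ increases, so the solution tends to the only equilibrium with $\varrho>0$, namely $(\varrho_*,0)$. Since $H$ is bounded and $D\ge1-x_*$, the solution lasts for infinite cosmic time and its curvature is bounded.

The densities remain physical. The condition $\rho_m\ge0$ is preserved because $Q>0$. Also $f_*>0$ implies $v<1-x/2$, that is $F>\Pi$, so $\rho>0$ by Eq.~(\ref{glin}).

It remains to enter the triangle. Each Big Rip solution of Eq.~(\ref{ric}) found above has $W<0$ at some time $t_1$, and $\rho>0$ up to then. On the Einstein branch,
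\begin{equation}
H^2=\frac{2\kappa^2(\rho+\rho_m)/3}{1+\sqrt{1-4\lambda\kappa^4(\rho+\rho_m)/9}}
\end{equation}
is smooth in $\lambda$ at $\lambda=0$. For small $\lambda$, the solution with the same initial densities therefore also has $\rho>0$ up to $t_1$, and $W(t_1)<0$. At that time $\varrho$ and $w$ are positive and of order $\lambda$, so the state lies in the triangle. If instead $x_*>1$, the same state satisfies Eq.~(\ref{doom}). We arrive at our main result.

\medskip\noindent\textbf{Result 4.} \emph{Let $\omega_0=-1-\epsilon<-1$, $\xi=3\tau H$, $Q=3cH\rho_\mathrm{eff}$ and $x_*>0$. Fix any initial densities with $0\le q<\min(q_+,1)$. For $\lambda=0$ the universe ends in a Big Rip. For all sufficiently small $\lambda>0$:}
\begin{itemize}
\item \emph{if $x_*>1$, it ends in a type II singularity;}
\item \emph{if Eq.~(\ref{node}) holds, it has no future singularity and undergoes a Pseudo Rip, with $H^2\to3x_*/(2\lambda\kappa^2)$.}
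\end{itemize}

Equation~(\ref{node}) holds whenever $0<x_*\le1-4(\epsilon+v)$, since then $f_*\ge3/4$ while the square root is below $1/\sqrt2$. For small $\epsilon$ and $v$, only a narrow strip next to $x_*=1$ is left undecided. As an example, $\omega_0=-1.04$, $v=0.01$ and $c=0.04$ give $x_*=0.42$ and $q_+>0.9$. A universe with $30\%$ dark matter is thus included, and radiation finally supplies the fraction $x_*/2=21\%$ of its energy.

The mechanism is that radiation raises $H$ at a given $\rho+\rho_m$. This increases the energy drained from the phantom fluid per e-fold, until the drain balances its growth. The form of the coupling matters. For $Q=3cH(\rho+\rho_m)$ with $x_*>0$, Eq.~(\ref{glin}) gives $g<0$ on $(0,H_c]$, and no solution is eternal.

\subsection{Fluid with a density-dependent parameter $\omega$}

Let $\omega=A_0\rho^{\alpha-1}-1$, $\xi=\tau(3H)^n$ and $Q=\delta H^2$, with $\alpha\ge1$ and $n,\tau>0$. In terms of $R=F-\delta H/3$, which is non-negative on $I$,
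\begin{equation}
g=\frac{\delta H}{3}+A_0R^\alpha-3H\xi.
\end{equation}

Take first $A_0>0$, and suppose that $\omega<0$ at all accessible densities, that is $A_0\rho_c^{\alpha-1}<1$. We have
\begin{equation}
H^{2\alpha}\left(\frac{g}{H^{2\alpha}}\right)'=-(2\alpha-1)\frac\delta3+\alpha A_0R^{\alpha-1}\left(\frac\delta3-2\lambda H^3\right)-3(n+1-2\alpha)\xi.
\end{equation}
The middle term is less than $\alpha\delta/3$. The right side is thus negative for $n\ge2\alpha-1$, which includes the choice $n=2\alpha-1$ of Ref.~\cite{BTP}. By Result 2(b), almost no solution is eternal.

For $A_0<0$ we use
\begin{equation}
\left(\frac gH\right)'=-\frac{|A_0|R^{\alpha-1}}{H^2}(\alpha HR'-R)-3\xi',\qquad HR'-R=\frac{3H^2}{\kappa^2}-3\lambda H^4.
\end{equation}
If $H^2\le2H_c^2/3$, then $HR'\ge R\ge0$ and the derivative is negative. A set of eternal solutions of positive measure therefore requires a zero with $H_*^2>2H_c^2/3$. At such a zero, radiation makes up more than a third of $\rho_\mathrm{eff}$, and $g=0$ forces $\delta\ge9\xi(H_*)$.

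Attractors of this kind exist for every $\alpha$ and $n$. Since $F'(H_c)=0$, we can choose $H_*<H_c$ with $\alpha H_*F'(H_*)<F(H_*)$. Put $\tau=0$ and $A_0=-\delta H_*/[3R(H_*)^\alpha]$, so that $g(H_*)=0$. For small $\delta$ we have $g'(H_*)>0$, and $\mathrm{tr}\,J$ is close to $-3H_*$. The attractor is hyperbolic, so it persists for small $\tau>0$.

\subsection{Passage between the branches and type IV singularities}\label{gate}

Finally we examine the case $H_s=H_c$, $W_s=0$. Take $\omega_0=-1-\epsilon<-1$, $Q=\delta H^2$ and $\xi=\xi_0(H/H_c)^n$, where now $n$ is any real number other than $-1$. Let $P$ be the point $H=H_c$, $W=0$. Both densities are positive there if $0<\kappa^2\xi_0<H_c/2$, which we assume.

As is usual for folded singularities \cite{SW}, we introduce a parameter $s$ by $dt=D\,ds$:
\begin{equation}
\frac{dH}{ds}=-\frac{\kappa^2}{2}W,\qquad\frac{d\rho_m}{ds}=-3HDz.
\end{equation}
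This system is analytic, and $P$ is a fixed point with linearization
\begin{equation}
\begin{pmatrix}\frac32(n+1)\kappa^2\xi_0&-\frac12\kappa^2(1+\epsilon)\\[2pt]-6g(H_c)/(1+\epsilon)&0\end{pmatrix}.
\end{equation}
The determinant is $9\epsilon H_c(H_c/2-H_1)$, with $H_1$ from Eq.~(\ref{gA}). Choose $\delta$ so that
\begin{equation}
0<\frac{H_c}{2}-H_1<\frac{(n+1)^2\kappa^4\xi_0^2}{16\epsilon H_c}.\label{fold}
\end{equation}
The eigenvalues $\mu_1$, $\mu_2$ are then real and distinct, and have the sign of $n+1$. Order them so that $\nu=\mu_2/\mu_1>1$, and assume that $\nu$ is not an integer.

By Poincar\'e's theorem, an analytic node with non-resonant eigenvalues is analytically equivalent to its linear part \cite{Arnold}. So there are analytic coordinates near $P$ with $dX/ds=\mu_1X$ and $dY/ds=\mu_2Y$. Both eigenvectors have a nonzero $H$ component, and we normalize them so that $H-H_c=X+Y+\dots$. Writing $D=\sum D_{jk}X^jY^k$ and integrating along an orbit from $P$, we get the convergent series
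\begin{equation}
t-t_s=\sum_{j+k\ge1}\frac{D_{jk}X^jY^k}{j\mu_1+k\mu_2}=-\frac{2}{H_c}\left(\frac{X}{\mu_1}+\frac{Y}{\mu_2}\right)+\dots.\label{time}
\end{equation}

Consider the open set $0<|Y|<|X|/2$, $\mu_1X>0$, close to $P$. Its orbits have $Y\propto|X|^\nu$ and $D\ne0$, and they reach $P$ at a finite future time. Solving Eq.~(\ref{time}) for $X$, we obtain $H$ as an analytic function of $t-t_s$ and $Y$. Its $Y$ derivative at $P$ is $1-1/\nu\ne0$. Hence
\begin{equation}
H(t)=h(t)+C\,(t_s-t)^\nu\,[1+o(1)],\qquad C\ne0,\label{IV}
\end{equation}
with $h$ analytic at $t_s$. Moreover $\dot H=D^{-1}dH/ds\to-\mu_1H_c/2$, so $\rho_\mathrm{eff}$ and $p_\mathrm{eff}$ are finite. The derivative of $H$ of order $\lceil\nu\rceil$ is unbounded, since otherwise Taylor's formula would contradict Eq.~(\ref{IV}).

Orbits with $\mu_1X<0$ leave $P$ on the other branch with the same limit of $\dot H$. Joining any of them to the incoming orbit gives a solution with continuous curvature, so the continuation exists but is not unique.

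\medskip\noindent\textbf{Result 5.} \emph{Under Eq.~(\ref{fold}), with $\nu$ not an integer, an open set of solutions reaches $H_c$ in a type IV singularity and can be continued to the other branch. For $n>-1$ these solutions descend from the upper branch to the Einstein branch. For $n<-1$, where $p_H>0$, they start on the Einstein branch.}\medskip

This effect requires viscosity, since the range (\ref{fold}) is empty for $\xi_0=0$.

\section{Conclusion}

With its back-reaction included, thermal radiation never turns a Big Rip into a type III singularity. For ordinary bulk viscosity, the singular endings on the Einstein branch are of type II, apart from a set of initial data of measure zero. This extends the ideal-fluid results of Refs.~\cite{NO,AOO} to general viscous, coupled and time-dependent fluids, and corrects the conclusions of Refs.~\cite{BTP,EYT}.

The singularity can nevertheless be avoided. In our models the cause is the joint action of radiation and energy transfer to dark matter, while viscosity destabilizes the final state. For $Q=\delta H^2$ and constant viscosity, avoidance on an open set of data is confined to $3/8\le\lambda\kappa^2H_1^2\le4/9$, and both limits are sharp. For $Q=3cH\rho_\mathrm{eff}$ it occurs for arbitrarily small $\lambda$, starting from low densities.

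We have not determined the generic fate inside the windows when the second de Sitter point is unstable, nor in the strip $x_*\le1$ where Eq.~(\ref{node}) fails. All results concern the homogeneous background and the phenomenological law $\rho_\mathrm{rad}=\lambda H^4$. A horizon temperature depending on $\dot H$, or higher-derivative quantum terms, would need a separate analysis.

\end{document}
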